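\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\renewcommand{\H}{\mathcal{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Dih}{\mathrm{Dih}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\mL}{\mathrm{L}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Periodic points of square-tiled surfaces in $\H(2)$]{Orbits and permutations of the periodic points of square-tiled surfaces in $\H(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guti\'errez-Romo and Pardo showed that the affine group of a Veech surface in $\H(2)$ permutes its Weierstrass points through a dihedral group. On a square-tiled surface these are only six of infinitely many periodic points. We classify the orbits of all periodic points, for every primitive square-tiled surface in $\H(2)$. For $d\geq5$ squares, we also determine the group induced jointly on the Weierstrass points and on the points of order at least three. It contains a product of copies of $\Alt_d$, one for each pair of opposite torsion points, and it is cut out by three topological restrictions.
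\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the action of the affine group $\Aff(X)$ of a Veech surface $X\in\H(2)$ on its \emph{periodic points}, the points with finite orbit. Let $W$ be the set of the five regular Weierstrass points and let $D$ be the discriminant. Guti\'errez-Romo and Pardo \cite[Theorem~1.1]{GP1} proved that the group $G(X)$ induced on $W$ is $\Dih_4$, $\Dih_5$ or $\Dih_6$, according as $D\equiv0\bmod4$, $D\equiv5\bmod 8$ or $D\equiv1\bmod8$. If $D$ is not a square, there are no other regular periodic points \cite{Mo}, so their theorem describes the whole action.

If $D=d^2$, we may assume that $X$ is a primitive square-tiled surface, that is, a degree $d$ cover $\pi\colon X\to\TT=\RR^2/\ZZ^2$, branched over $0$, with period lattice $\ZZ^2$. The periodic points are then all the preimages of torsion points, and they are dense. We extend the theorem of \cite{GP1} to these points.

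Write $F_x=\pi^{-1}(x)$. The \emph{order} of $p\in X$ is the order of $\pi(p)$, and points of order one are called \emph{integral}. There are three types of surfaces:
\begin{itemize}
\item \emph{type E}: $d$ is even;
\item \emph{type A}: $d$ is odd and no point of $W$ is integral;
\item \emph{type B}: $d$ is odd and two points of $W$ are integral.
\end{itemize}
The numbers of Weierstrass points above the three points of order two of $\TT$ are, respectively, $(0,2,2)$, $(3,1,1)$ and $(1,1,1)$. In types E and A, we call the point with $0$, respectively $3$, of them the \emph{special point}.

\begin{thm}\label{thm:orbits}
Let $X\in\H(2)$ be a primitive square-tiled surface. Two regular periodic points $p,q\in X$ lie in the same $\Aff(X)$-orbit if and only if:
\begin{itemize}
\item both or neither are Weierstrass points;
\item they have the same order $n$; and
\item if $n$ is even and $X$ is not of type B, both or neither of $\frac n2\pi(p)$ and $\frac n2\pi(q)$ are the special point.
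\end{itemize}
\end{thm}

Together with \cite{Mo,Mc,GP1}, this classifies the pairs formed by a Veech surface in $\H(2)$ and a periodic point, up to affine equivalence.

To describe the groups, let $\TT[N]$ denote the $N$-torsion, let
\[
P_N=W\cup\pi^{-1}\bigl(\TT[N]\setminus\TT[2]\bigr),
\]
and let $G_N(X)\leqslant\Sym(P_N)$ be the group induced by $\Aff(X)$. Thus $G_1(X)=G(X)$. An \emph{orientation} of a finite set is an ordering up to even permutations. The orientations of the fibres $F_x$ form a double cover of $\TT\setminus\{0\}$. Since the local monodromy of $\pi$ at $0$ is a $3$-cycle, it extends to an unramified double cover $\widetilde\TT\to\TT$.

\begin{thm}\label{thm:groups}
Let $X\in\H(2)$ be a primitive square-tiled surface with $d\geq5$ squares, and let $N\geq1$. A permutation $\sigma$ of $P_N$ belongs to $G_N(X)$ if and only if there are $A\in\SL(2,\ZZ)$ and a lift of $A$ to a homeomorphism $\widetilde A$ of $\widetilde\TT$ such that:
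\begin{enumerate}
\item $\sigma$ commutes with the hyperelliptic involution;
\item $\pi\circ\sigma=A\circ\pi$; and
\item $\sigma$ acts as $\widetilde A$ on the orientations of the fibres $F_x$, for $x\in\TT[N]\setminus\TT[2]$.
\end{enumerate}
If $d=5$ and $X$ is of type B, then (3) is also imposed at $x=0$, on the orientations of the two regular integral points, which belong to $W$.
\end{thm}

For example, let $n\geq3$ be odd and let $J$ be the number of points of order $n$ in $\TT$. The group induced on the $dJ$ points of order $n$ of $X$ is an extension
\[
1\to(\Alt_d)^{J/2}\to G\to\SL(2,\ZZ/n\ZZ)\times\ZZ/2\ZZ\to1.
\]

\subsubsection*{The HLK-invariant}
For $N=1$, Theorem~\ref{thm:groups} says that $G(X)$ consists of the permutations of $W$ that cover a linear map of $\TT$. This is the restriction given by the Hubert--Leli\`evre--Kani invariant, and we recover the arithmetic case of \cite[Theorem~1.1]{GP1} for $d\geq5$. For larger $N$, the only new restrictions are (1) and (3).

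\subsubsection*{Generators}
The group $G(X)$ is generated by affine multitwists \cite[Corollary~1.2]{GP1}. This does not always persist.

\begin{cor}\label{cor:twists}
Let $d\geq5$ and $N\geq3$. The affine multitwists generate a subgroup of index two of $G_N(X)$ if $d$ is even, or if $d=7$ and $X$ is of type B. In all other cases they generate $G_N(X)$.
\end{cor}

\subsection*{Related results}
The analogue of \cite{GP1} for Prym eigenforms is proved in \cite{GP2}. It concerns the fixed points of the Prym involution, which are the only periodic points in the non-arithmetic case \cite{Fr}. The action on the \emph{base} $\TT$ is known from Weitze-Schmith\"usen \cite[Theorem~3]{WS}: the closure of the Veech group in $\SL(2,\widehat\ZZ)$ has index one in type B and three otherwise. Our results concern the action inside the fibres, which is far from being given by congruences. Freedman and Lucas \cite{FL} study the action on homology modulo primes, and Duryev \cite{Du} studies a related orbit problem in $\H(1,1)$. We know of no earlier classification of the orbits of the non-Weierstrass periodic points.

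\subsection*{Further work}
Two questions remain open here. For the $4d-8$ non-Weierstrass points above $\TT[2]$, we determine the orbits but not the group. For $d\in\{3,4\}$, we prove that each fibre of order at least three is acted on by at least $\Alt_d$, but we do not determine the joint action on several fibres.

\subsection*{Strategy of the proof}
As in \cite{GP1}, we work on L-shaped representatives. On a fibre over a torsion point, a multitwist acts as a straight-line flow. Flowing around a rectangle gives a $3$-cycle, and flows along two closed geodesics of coprime lengths spread these $3$-cycles over the fibre. Rectangles also distinguish the fibre over $x$ from the fibre over $\lambda x$, which leads to the independence of the fibres. The remaining signs are found by comparing cusp widths, an idea going back to Wohlfahrt and used in \cite{WS}. Integral points need another argument, based on splittings into two tori in the spirit of McMullen's butterfly moves \cite{Mc}.

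\subsection*{Structure of the paper}
Section~\ref{sec:background} fixes notation and Section~\ref{sec:parabolic} describes multitwists. Sections~\ref{sec:fibre} and~\ref{sec:independence} produce the alternating groups, and Section~\ref{sec:restrictions} deals with signs. Points of order one and two are treated in Section~\ref{sec:small}. The main results are deduced in Section~\ref{sec:proof}.

\section{Background}\label{sec:background}

From now on, $X\in\H(2)$ is a primitive square-tiled surface with $d\geq3$ squares. The derivative identifies $\Gamma=\Aff(X)$ with a finite-index subgroup of $\SL(2,\ZZ)$, and $\pi$ is equivariant. The hyperelliptic involution $\iota$ is the central element $-\mathrm{Id}$. We refer to \cite{HL,Mc} for the facts about $\H(2)$ recalled here.

\subsection*{Cylinders}
A \emph{direction} is a primitive vector $e\in\ZZ^2$. It decomposes $X$ into one or two cylinders. We measure widths in multiples of $e$ and heights with $\det(e,\cdot)$, and we speak of a \emph{$(w,h)$-cylinder}. A surface with two horizontal cylinders is determined by the widths $w_1\neq w_2$, the heights $h_i$ and the twists $t_i\in\ZZ/w_i\ZZ$. Its periods are generated by the vectors $(w_i,0)$ and $(t_i,h_i)$. The unit horizontal shear adds $h_i$ to $t_i$.

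Each core curve carries two points of $W$, half a turn apart, and they move by $1/2$ when $t_i$ changes by $1$. The fifth point of $W$ is the midpoint of a saddle connection of length $|w_1-w_2|$.

\subsection*{Classification}
By Hubert--Leli\`evre \cite{HL} for prime $d$, and McMullen \cite{Mc} in general, \emph{two primitive square-tiled surfaces in $\H(2)$ are in the same $\SL(2,\ZZ)$-orbit if and only if they have the same number of squares and the same type}. We therefore replace $X$ freely by any surface with the same $d$ and type.

Suppose that $d$ is odd and $w\in\{2,4\}$, with $2w<d$. A surface with a $(w,2)$-cylinder and a $(d-2w,1)$-cylinder is primitive. It is of type B if the Weierstrass points on the first core curve are integral, and of type A otherwise. Both cases occur.

\subsection*{L-shaped representatives}
For $a,b\geq2$ with $a+b=d+1$, let $\mL(a,b)$ be obtained from $([0,a]\times[0,1])\cup([0,1]\times[0,b])$ by gluing opposite sides. For odd $d$, it is of type A if $a,b$ are even and of type B if they are odd. We use the vertical cylinders
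\[
V=(0,1)\times\RR/b\ZZ\qquad\text{and}\qquad R=[1,a]\times\RR/\ZZ,
\]
and call the first coordinate the \emph{abscissa}. The horizontal and vertical permutations of the squares are an $a$-cycle $\hh$ and a $b$-cycle $\vv$, whose supports meet only in the corner square $o$. Hence $\hh\vv^{\pm1}$ are $d$-cycles, and each direction $(1,\pm1)$ has a single cylinder, of width $d$.

The \emph{standard model} is $\mL(a,b)$ with $b=3$ in type B and $b=2$ otherwise. It satisfies $\gcd(a,d)=1$.

\subsection*{The orientation cover}
The sign of the monodromy is a character $\chi\colon\ZZ^2\to\{\pm1\}$, and it defines $\widetilde\TT$. The standard model shows that $\chi$ is trivial exactly in type B. Let $\C\leqslant\SL(2,\widehat\ZZ)$ be the stabiliser of $\chi$. It contains $\Gamma$ and is a product $\prod_\ell\C_\ell$ over the primes, with $\C_\ell=\SL(2,\ZZ_\ell)$ for odd $\ell$.

In types E and A, a direction $e$ is \emph{special} if $\chi(e)=1$. The group $\C$ is transitive on the primitive vectors of $\widehat\ZZ^2$ with a given value of $\chi$.

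\subsection*{Two classical tools}
A transitive permutation group generated by transpositions and $3$-cycles contains the alternating group. Indeed, it is primitive, because the support of a cycle of prime length lies in one block of any nontrivial block system. Jordan's theorem \cite[Theorem~13.3]{Wi} then applies.

We also use the theorem of Fine and Wilf \cite{FW}: a sequence of length at least $a+d-1$ with coprime periods $a$ and $d$ is constant.

\section{Action of parabolic elements}\label{sec:parabolic}

\subsection{Multitwists as flows}
Let $u_e(y)=y+\det(e,y)e$. A \emph{multitwist} is an affine map with derivative $u_e^k$ that fixes the saddle connections of direction $e$ pointwise. It exists if and only if $w\mid kh$ for each $(w,h)$-cylinder of direction $e$. Let $\Delta\leqslant\Gamma$ be generated by the multitwists, and let $\phi_e^t$ be the straight-line flow with velocity $e$.

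\begin{lem}\label{lem:flow}
Let $L$ be a common multiple of the widths in direction $e$, let $x\in\TT$, and let $t\in\RR$ represent $\det(e,x)\in\RR/\ZZ$. The multitwist $u_e^{jL}$ agrees on $F_x$ with $\phi_e^{jLt}$, and with the identity if $t\in\ZZ$.

In particular, if $r\geq2$ divides the order of $\det(e,x)$ and $s\in\frac Lr\ZZ$, then some power of $u_e^L$ acts on $F_x$ as $\phi_e^s$. For $\lambda$ coprime to the order of $x$, the same power acts on $F_{\lambda x}$ as $\phi_e^{\lambda s}$.
\end{lem}

\begin{proof}
In each cylinder, $u_e^{jL}$ moves a point of height $y$ by $jLy$. On $F_x$ we have $y\equiv t\bmod1$, and the width divides $L$.
\end{proof}

On $\mL(a,b)$ we take $L=a$, $b$ and $d$ in the horizontal, vertical and diagonal directions, and we call $u_e^L$ the corresponding \emph{twist}.

\subsection{The action on the torus}
For $\Gamma$ in place of $\Delta$, the next statement is due to Weitze-Schmith\"usen \cite[Theorem~3]{WS}. We follow her prime-by-prime approach.

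\begin{prop}\label{prop:dense}
The group $\Delta$ is dense in $\C$.
\end{prop}

\begin{proof}
If $u_e^L\in\Delta$, the closure of $\Delta$ contains each $\ell$-component $u_e^{L\ZZ_\ell}$. If $\det(e,e')$ is a unit at $\ell$, then $u_e^{\ZZ_\ell}$ and $u_{e'}^{\ZZ_\ell}$ generate $\SL(2,\ZZ_\ell)$. In the standard model $\gcd(a,d)=1$. So for $\ell\neq b$, the vertical twist together with the horizontal or a diagonal twist gives $\SL(2,\ZZ_\ell)$.

For $\ell=b=2$, let $e\in\{(1,0),(1,1)\}$ be the direction with odd $L$. It is special. The matrices $u_e$ and $u_{(0,1)}^2$ generate the stabiliser of $e\bmod2$ in $\SL(2,\ZZ)$, a conjugate of $\Gamma_0(2)$, so we obtain $\C_2$.

For $\ell=b=3$, use the two diagonal twists if $3\nmid d$. If $3\mid d$, use the horizontal and vertical twists of $\mL(d-4,5)$.
\end{proof}

Since $\C$ fixes a unique point of order two in types E and A, the special point is $e/2$ for any special direction $e$.

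\subsection{Rectangles}
Work on $\mL(a,b)$. Let $x=(x_1,x_2)\in\RR^2$ and $s,s'\in\RR$, with none of $x_1$, $x_1+s$, $x_2$, $x_2+s'$ an integer. Identify $F_x$ with the set of squares. Flowing by $(s,0)$, $(0,s')$, $(-s,0)$ and $(0,-s')$ in turn permutes $F_x$ by
\[
\vv^{-\beta}\hh^{-\alpha}\vv^\beta\hh^\alpha,\qquad\alpha=\lfloor x_1+s\rfloor-\lfloor x_1\rfloor,\quad\beta=\lfloor x_2+s'\rfloor-\lfloor x_2\rfloor.
\]
We call this the \emph{rectangle} $(x;s,s')$. It is trivial if $a\mid\alpha$ or $b\mid\beta$. Otherwise it is a $3$-cycle with support $\{o,\hh^{-\alpha}o,\vv^{-\beta}o\}$. By Lemma~\ref{lem:flow}, it is induced by an element of $\Delta$ provided that, in $\RR/\ZZ$,
\begin{equation}\label{eq:rect}
s/a\in\langle x_2\rangle\cap\langle x_2+s'\rangle\qquad\text{and}\qquad s'/b\in\langle x_1\rangle\cap\langle x_1+s\rangle.
\end{equation}
For $\lambda$ coprime to the order of $x$, the same element induces the rectangle $(\lambda x;\lambda s,\lambda s')$.

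\begin{lem}\label{lem:side}
Let $a,n\geq3$ and let $r\geq2$ divide $n$. There is $s\in\frac ar\ZZ\cap[1,a-1]$ such that $\frac1n+s$ has order $n$ in $\RR/\ZZ$, except that this order may be $n/2$ when $r=2$ and $n\equiv2\bmod4$.
\end{lem}

\begin{proof}
If $r$ has an odd prime factor $\ell$, consider $s=a(\ell\pm1)/2\ell\in[a/3,2a/3]$. The two integers $1+ns$ are congruent to $1$ modulo the other prime factors of $n$, and their sum is $2$ modulo $\ell$. So one of them is coprime to $n$. If $r$ is a power of $2$, take $s=a/2$.
\end{proof}

\section{A single fibre}\label{sec:fibre}

For a torsion point $x$, let $\rho_x$ be the action on $F_x$ of the stabiliser of $x$, and let $H_x$ be the image under $\rho_x$ of the stabiliser in $\Delta$.

\begin{prop}\label{prop:fibre}
If $x$ has order $n\geq3$, then $H_x\geqslant\Alt(F_x)$.
\end{prop}

Say that two points of $F_x$ are \emph{linked} if they are joined by a chain of supports of transpositions and $3$-cycles of $H_x$. This equivalence relation is invariant under $\Delta$ and $\iota$. It suffices to show that all points of $F_x$ are linked, for one $x$ in each $\C$-orbit. We use the standard model, in which every such orbit contains $(\frac1n,\frac1n)$ or $(\frac1n,\frac2n)$.

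\begin{lem}\label{lem:V}
Let $x$ have order $n\geq3$. The points of $F_x\cap V$ are linked if $b$ divides the order of $x_1$. They are also linked if $b\nmid n$, $a\geq3$ and $x_1=\pm\frac1n$.
\end{lem}

\begin{proof}
In the first case, the vertical flow for time $1$ belongs to $H_x$, and it is a $b$-cycle on $F_x\cap V$.

In the second case $n>b$, and using $\iota$ we may assume $x_1=\frac1n$. The relevant points of $V$ are $(\frac1n,\frac yn)$ with $y\in\ZZ/bn\ZZ$. The vertical twist has $b$ orbits $O_j=\{y\equiv j\bmod b\}$ on them, and each orbit meets each of the $n$ fibres once. It suffices to link $O_1$ to $O_j$ in one fibre, for $2\leq j\leq b$.

Choose $\beta$ with $j+\beta n\equiv1\bmod b$, so that $b\nmid\beta$, and put $s'=(j+\beta n-1)/n$. Take $s$ from Lemma~\ref{lem:side}, with $r$ the order of $j/n$. The exceptional case would force $n=6$ and $b=3$, so it does not occur. The rectangle $((\frac1n,\frac1n);s,s')$ satisfies \eqref{eq:rect} and is a $3$-cycle. Its support contains the points $y=1$ and $y=1-\beta n$, and the latter lies in $O_j$.
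\end{proof}

Put $m=n/\gcd(n,b)$ and assume that $m\geq2$. A \emph{position} is a real number $t\in\frac1n+\frac1m\ZZ$. Let $Z_t$ be the set of $x\in\TT$ of order $n$ with $x_1\equiv t$. A position $t$ is \emph{tame} if $t\notin\ZZ$ and the points of $F_x\cap V$ are linked for every $x\in Z_t$. It is \emph{admissible} if $t\in[1,a-1]$, or if it is tame and $t\in(0,a)$.

For admissible $t$, let $P(t)$ be the following statement: for every $x\in Z_t$, the points of $F_x\cap R$ with abscissae $t$ and $t+1$ are linked. If one of these abscissae is outside $[1,a]$, we use a point of $F_x\cap V$ instead. For tame $t\in(1-b,0)$, we declare $P(t)$ to be true.

\begin{lem}\label{lem:shift}
Let $t$ be admissible. Then $P(t')$ implies $P(t)$ in both of these cases:
\begin{enumerate}
\item $t'-t\in\frac am\ZZ$, and $t'$ is admissible;
\item $t'-t\in\frac dm\ZZ$, and $t'$ is admissible or is a tame position in $(1-b,0)$.
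\end{enumerate}
\end{lem}

\begin{proof}
Let $j=0$ in case (1) and $j=1$ in case (2). Let $x=(y_1,y_2)/n\in Z_t$, and note that $b\nmid y_1$ if $b\mid n$. The vertical twist preserves $V$, $R$ and abscissae, and it changes $y_2$ by $\pm by_1$. By the Chinese remainder theorem, after applying a power of it we may assume that $\gcd(y_2-jy_1,n)$ divides $b$. Then $m$ divides the order of $\det((1,j),x)$, so an element of $\Delta$ acts on $F_x$ as $\phi_{(1,j)}^{t'-t}$.

The geodesic of direction $(1,j)$ through $F_x\cap R$ is closed, of length $a$ or $d$. It crosses $R$ once and otherwise stays in the closure of $V$. Parametrise it by time, so that the parameter is the abscissa on $R$. The assertion $P(t)$ for $x$ is that the points with parameters $t$ and $t+1$ are linked. The flow carries them to the points with parameters $t'$ and $t'+1$, above a point of $Z_{t'}$. If $t'\in(1-b,0)$, both of these lie in $V$.
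\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fibre}]
If $P(t)$ holds for all admissible $t$, then every fibre with $x_1=\frac1n$ is entirely linked. We distinguish three cases.

\smallskip\noindent\emph{Case 1: $b\nmid n$.}
If $d=3$, the rectangle $((-\frac1n,-\frac1n);\frac2n,\frac2n)$ is a $3$-cycle and we are done. Otherwise $a\geq3$. By Lemma~\ref{lem:V}, the positions in $[1-\frac1n,a-1+\frac1n]$ are admissible. There are $n(a-2)+3$ of them. This number is at least $a+d-1$, because $(n-2)(a-2)\geq b-1$.

By Lemma~\ref{lem:shift} and the Fine--Wilf theorem, $P$ is constant on these positions. One of them is congruent modulo $\frac dn$ to the tame position $-\frac1n$. So $P$ holds for all of them, which is enough to link the fibres with $x_1=\frac1n$.

\smallskip\noindent\emph{Case 2: $b\mid n$ and $n>b$.}
All positions are tame, and we prove $P(t)$ for $t\in(0,a)$ by induction. If $t-\frac dm>1-b$, apply Lemma~\ref{lem:shift}(2). Otherwise
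\[
t+\frac am\leq\frac{a+d}2+1-b<a,
\]
and $P(t)$ follows from $P(t+\frac am)$. The latter follows from $P(t-\frac{b-1}m)$, since $d-a=b-1$.

\smallskip\noindent\emph{Case 3: $n=b=3$.}
Here $d$ is odd and $a=d-2$. If $d=5$, then $\hh,\vv\in H_x$ for $x=(\frac13,\frac13)$, which suffices. Let $d\geq7$. We use all $t\in\frac13\ZZ$ as positions, and we keep only the points with $x_2\neq0$ in the definition of $Z_t$. Non-integers are tame, so every $t\in(0,a)$ is admissible.

The horizontal flow gives Lemma~\ref{lem:shift}(1) with $m=3$. For (2), we need $k\in\{\pm1\}$ such that $x_2\neq kx_1$ and such that the flow in direction $(1,k)$ ends with nonzero second coordinate. Such a $k$ exists whenever one of $t$, $t'$, $t'-t$ is an integer. Indeed, if $t\in\ZZ$, both signs satisfy the first condition and one satisfies the second. If $t'$ or $t'-t$ is an integer, the first condition implies the second.

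Group the positions of $[-2,a)$ into classes, indexed by $3t\bmod d$. The three elements of a class differ by integers if $3\mid d$, and exactly one of them is an integer if $3\nmid d$. Call a class \emph{good} if its index is not $0$, $-3$ or $-6$. By the previous paragraph, $P$ is constant on each good class. It holds on the classes $-1$, $-2$, $-4$ and $-5$.

For $1\leq j\leq d-5$, the horizontal move from $j/3$ to $(j+a)/3$ relates the classes $j$ and $j-2$. This connects $1,3,\dots,d-8$ to $-1$, and it connects $2,4,\dots,d-7$ to $d-5\equiv-5$. Hence $P$ holds on all good classes.

If $3\mid d$, all non-integers lie in good classes and we are done. If $3\nmid d$, the integers $1,\dots,a-1$ lie in good classes. So the $a$ points of the long horizontal cylinder above $(0,\frac13)$ are linked. If $3\nmid a$, the horizontal flow for time $a/3$ carries them to a fibre in which they include a point of $V$, and Lemma~\ref{lem:V} finishes the proof.

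Finally, let $3\mid a$ and $x=(\frac13,\frac13)$. By transitivity of $\C$, the fibre $F_x$ contains an equivalence class of at least $d-2$ linked points. Its complement has at most two points, and it is invariant under $\hh^{a/3},\vv\in H_x$. These have order three and no common fixed point, so the complement is empty.
\end{proof}

\section{Independence of the fibres}\label{sec:independence}

Throughout this section $d\geq5$, and $x,x'$ have order at least three. For $\Sigma\leqslant\Gamma$, let $\Sigma(M)$ be the subgroup of elements congruent to $\mathrm{Id}$ modulo $M$.

\begin{prop}\label{prop:product}
Let $x^1,\dots,x^k\in\TT[M]\setminus\TT[2]$, with $x^i\neq\pm x^j$ for $i\neq j$. Every element of $\prod_i\Alt(F_{x^i})$ is induced by an element of $\Delta(M)$ that fixes $\pi^{-1}(\TT[2])$ pointwise.
\end{prop}

\begin{lem}\label{lem:deep}
If $M$ is a multiple of the order $n$ of $x$, then $\rho_x(\Delta(M))\geqslant\Alt(F_x)$.
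\end{lem}

\begin{proof}
This subgroup is normal in $H_x$, so otherwise it is trivial. Then $\rho_x$ extends to a continuous surjection from the stabiliser of $x$ in $\C$ onto $H_x$. This stabiliser is a product over the primes.

The factors with $\ell\mid6n$ are prosolvable. Their images are solvable normal subgroups of $H_x$, hence trivial. For the other $\ell$, the factor is $\SL(2,\ZZ_\ell)$. It is normally generated by the $\ell$-component of $u_{(0,1)}^{bn\widehat\ZZ}$, and $u_{(0,1)}^{bn}$ acts trivially on $F_x$ in the standard model. So $H_x$ is trivial, which contradicts Proposition~\ref{prop:fibre}.
\end{proof}

Let $\overline\Delta$ be the closure of $\Delta$ in the profinite group $\prod_M\Sym(\pi^{-1}(\TT[M]))$. It maps onto $\C$. Let $K$ be the closed commutator subgroup of the kernel. By Lemma~\ref{lem:deep} and compactness, $\rho_x(K)=\Alt(F_x)$.

Write $x\approx x'$ if $\rho_x$ and $\rho_{x'}$ have the same kernel in $K$. This is a $\C$-invariant equivalence relation, and $x\approx-x$. We test it as follows.

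\smallskip
\noindent$(*)$ \emph{If $x\approx x'$, and $f\in\Delta$ fixes $x$ and $x'$ and acts trivially on $F_x$, then $f$ acts trivially on $F_{x'}$.}
\smallskip

\noindent Indeed, $[f,K]\subseteq K\cap\ker\rho_x$, so $\rho_{x'}(f)$ centralises $\Alt(F_{x'})$.

\begin{lem}\label{lem:multiple}
If $x$ has order $n$, $\lambda$ is coprime to $n$ and $x\approx\lambda x$, then $\lambda\equiv\pm1\bmod n$.
\end{lem}

\begin{proof}
Otherwise we may assume that $1<\lambda<n/2$, so $n\geq5$ and $n\neq6$. Use the standard model and let $\lambda\lambda'\equiv1\bmod n$. By $\C$-invariance, we may assume that $x=(\lambda'/n,c/n)$ with $c\in\{1,2\}$, where $c=2$ is needed only if $b=2$.

Let $y$ be the least integer with $y\equiv c\bmod b$ and $y>n/\lambda$. Then $c<y<n/\lambda+b$ and $y<n$. Let $r$ be the order of $y/n$, which divides that of $c/n$. Take $s$ from Lemma~\ref{lem:side} and put $s'=(y-c)/n$.

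The rectangle $(x;\lambda's,s')$ satisfies \eqref{eq:rect}. This is clear unless $r=2$ and $n\equiv2\bmod4$. In that case $\lambda\geq3$ and $n/2=y<n/3+b$, which leaves $(n,b)=(10,2)$ or $(14,3)$. In both cases $s'/b=2/n$, so \eqref{eq:rect} still holds.

This rectangle has $\beta=0$, so it is trivial. The same element of $\Delta$ induces on $F_{\lambda x}$ the rectangle $((\frac1n,\frac{\lambda c}n);s,\lambda s')$. There $1\leq\alpha\leq a-1$ and $\beta=\lfloor\lambda y/n\rfloor$. Since $1<\lambda y/n<1+b/2$, we have $1\leq\beta\leq b-1$. So this rectangle is a $3$-cycle, which contradicts $(*)$.
\end{proof}

\begin{lem}\label{lem:distinct}
If $x\approx x'$, then $x'=\pm x$.
\end{lem}

\begin{proof}
By symmetry and Lemma~\ref{lem:multiple}, it suffices to prove that $x'\in\langle x\rangle$. Suppose that $x'_\ell\notin\langle x_\ell\rangle$ for the $\ell$-primary components at some prime $\ell$. Then there is a primitive $e\in\ZZ_\ell^2$ with
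\begin{equation}\label{eq:e}
\det(e,x_\ell)=0\neq\det(e,x'_\ell).
\end{equation}
Indeed, in a basis where $x_\ell=(\ell^{-k},0)$, one of $(1,0)$ and $(1,\ell^k)$ works.

Suppose that $\ell\geq5$. The subgroup of $\SL(2,\ZZ_\ell)$ preserving the $\approx$-class of $x'$ contains the stabilisers of $x_\ell$ and of $x'_\ell$. In a basis where $x'_\ell=(\ell^{-k},0)$, it contains $u_{(1,0)}$ and $u_e$. Write $e=(e_1,e_2)$. If $e_2$ is a unit, this subgroup is all of $\SL(2,\ZZ_\ell)$, and we may multiply $x'_\ell$ by $2$. Otherwise $k\geq2$, and a power of $u_e$ maps $x'_\ell$ to $x'_\ell+e/\ell=(1+e_1\ell^{k-1})x'_\ell$. Both cases contradict Lemma~\ref{lem:multiple}.

Suppose that $\ell\in\{2,3\}$. We claim that each $\C_\ell$-orbit of primitive vectors contains a direction with a width divisible by $\ell$.
\begin{itemize}
\item For $\ell=3$, use $\mL(d-2,3)$ in types E and B. In type A, use a primitive surface with a $(3,1)$- and a $(d-3,1)$-cylinder. It has $\chi\neq1$, so it is of type A.
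\item For $\ell=2$, a direction with $\chi(e)=-1$ has an even width. For $\chi(e)=1$, use a primitive surface with a $(2,1)$- and a $(d-2,1)$-cylinder if $d$ is even. If $d$ is odd, use a $(2,2)$- and a $(d-4,1)$-cylinder.
\end{itemize}
Condition \eqref{eq:e} is open. By Proposition~\ref{prop:dense}, it therefore holds for a direction $e$ in which $\ell$ divides the least common multiple $L$ of the widths. Choose $j$ with $j\det(e,x)=0$ and $j\det(e,x')=1/\ell$ in $\RR/\ZZ$. Then $u_e^{jL}$ acts trivially on $F_x$. It acts on $F_{x'}$ as the flow for the integer time $L/\ell$, which is nontrivial. This contradicts $(*)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:product}]
The maps $\rho_{x^i}$ send $K$ onto non-abelian simple groups and have distinct kernels. Hence $K$ maps onto their product.

The group $K$ preserves each fibre over $\TT[2]$ and commutes with $\iota$. So it acts on each of these fibres through a group of order less than $d!/2$. The group it induces on $\pi^{-1}(\TT[2])$ thus has no composition factor $\Alt_d$, and the pointwise stabiliser of this set in $K$ still maps onto the product. Finally, $\Delta$ and $\overline\Delta$ induce the same permutations of $\pi^{-1}(\TT[2M])$.
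\end{proof}

\section{Restrictions for permutations}\label{sec:restrictions}

We still assume that $d\geq5$. We view $\widetilde\TT$ as the group $\RR^2/\ker\chi$, or $\TT\times\ZZ/2\ZZ$ in type B. Each $A\in\SL(2,\ZZ)\cap\C$ has two lifts to homeomorphisms of $\widetilde\TT$. The lift fixing the two points above $0$ has \emph{sign} $+1$, and the other has sign $-1$. If $A\equiv\mathrm{Id}\bmod2N$, the first lift is the identity above $\TT[N]$.

A fibre close to $F_0$ consists of $d-3$ points near the regular integral points, and three cyclically ordered points near the zero. So the points of $\widetilde\TT$ above $0$ are the orientations of the set of regular integral points. An affine map $f$ acts on $\widetilde\TT$ as a lift of its derivative. The sign of this lift is the sign $\eps(f)$ of the permutation that $f$ induces on the regular integral points.

Let $S=\prod_{x\in\TT[2]}\Sym(W\cap F_x)$. In type B, let $\omega(f)$ be the sign of $f$ on the two integral points of $W$; it identifies $S$ with $\{\pm1\}$. Put $\theta(f)=(f|_W,\eps(f))$. For $\Sigma\in\{\Gamma,\Delta\}$, define
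\[
J(\Sigma)=\bigcap_M\theta(\Sigma(M))\leqslant S\times\{\pm1\}.
\]

\begin{prop}\label{prop:signs}
We have $J(\Sigma)=S\times\{\pm1\}$, except in the following cases, in which $J(\Sigma)$ is the subgroup defined by a relation that holds on all of $\Sigma$:
\begin{itemize}
\item $\Sigma=\Delta$ in type E, with the relation $\eps=1$;
\item type B with $d=5$, or with $d=7$ and $\Sigma=\Delta$, with the relation $\eps=\omega$.
\end{itemize}
\end{prop}

\begin{proof}
The group $J=J(\Sigma)$ is normal in $\theta(\Sigma)$. By Proposition~\ref{prop:dense}, $\theta\bmod J$ extends to a continuous homomorphism on $\C$. Recall that $u_e$ and $u_{e'}$ are conjugate in $\C$ when $\chi(e)=\chi(e')$.

\smallskip\noindent\emph{The factor $S$ in types E and A.}
The vertical directions of $\mL(d-1,2)$ and $\mL(d-3,4)$ are not special. On the first surface, $u_{(0,1)}^4$ fixes $\pi^{-1}(\TT[2])$ pointwise. On the second, it fixes the integral points and induces a transposition $\tau$ of $W$. Hence $(\tau,1)\in J$.

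In type E, some element of $\Delta$ exchanges the two non-special points of order two. In type A, the horizontal and vertical twists of $\mL(d-1,2)$ generate $S\cong\Sym_3$. In both types, the conjugates of $\tau$ generate $S$, so $J\geqslant S\times\{1\}$. It remains to decide whether $\eps$ extends continuously to $\C$.

\smallskip\noindent\emph{Type A.}
A diagonal twist $u_e^d$ has $\eps=1$. On a surface with a $(2,2)$- and a $(d-4,1)$-cylinder, the multitwist $u_{e'}^{d-4}$ exchanges the two integral points of the first core curve and fixes the other integral points. So it has $\eps=-1$. Both directions are special and both exponents are odd, so $\eps$ does not extend to $\C$.

\smallskip\noindent\emph{Type E.}
A multitwist $u_e^k$ rotates the row of height $i$ of a $(w,h)$-cylinder by $ki$. It can have $\eps=-1$ only if $k$ is odd and some width $w_1$ is even. Then $h_1$ is even, since $w_1\mid kh_1$. By primitivity there is a second cylinder with $h_2$ odd, and then $w_2$ is odd. This would make $d$ odd. Thus $\eps=1$ on $\Delta$.

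The reflection of $\mL(a,b)$ in the core curve of $V$ reverses the order of the $a-2$ integral points interior to $R$, and it fixes the other integral points. This permutation is even for $a=2$ and odd for $a=4$. Hence $X$ has two orientation-reversing affine maps of opposite signs, and their product has $\eps=-1$. Since $\Delta$ is dense in $\C$, the character $\eps$ of $\Gamma$ does not extend to $\C$.

\smallskip\noindent\emph{Type B.}
The characters $\omega$, $\eps$ and $\omega\eps$ are trivial on a diagonal twist $u_e^d$, and $d$ is odd. If one of them extends continuously to $\C=\SL(2,\widehat\ZZ)$, it is trivial on $u_e$, hence on $\C$. So $J$ is the common kernel of those that are trivial on $\Sigma$.

The multitwist $u_{e'}^{d-4}$ used above now has $\omega=\eps=-1$. If $d\geq9$, take a surface of type B with a $(4,2)$- and a $(d-8,1)$-cylinder. The multitwist with exponent $2(d-8)$ rotates the first core curve by $2$, so it has $\omega=-1$ and $\eps=1$.

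If $d=5$, the regular integral points lie in $W$, so $\eps=\omega$. If $d=7$, then $\iota$ has $\omega=1$ and $\eps=-1$. A multitwist can move integral points only in a cylinder with $\gcd(w,h)>1$. For $d=7$ this is a $(2,2)$-cylinder, and in type B its two interior integral points belong to $W$. So $\eps=\omega$ on $\Delta$.
\end{proof}

\section{Small orders}\label{sec:small}

In this section $d\geq3$ is arbitrary, and we prove the following.

\begin{prop}\label{prop:small}
For each $x\in\TT[2]$, the non-Weierstrass points of $F_x$ lie in a single $\Gamma$-orbit.
\end{prop}

These points are paired by $\iota$, so there is nothing to prove if there is at most one pair.

\subsection{Order two}
Let $X=\mL(a,b)$, and put $(b,k)=(3,1)$ in types E and B, and $(b,k)=(6,2)$ in type A with $d\geq7$. For $j\in\{0,k\}$, let $\gamma_j$ be the geodesic of direction $(1,j)$ that meets $R$ and projects to the line $x_2-jx_1=\frac12$. The lengths of $\gamma_0$ and $\gamma_k$ are $a$ and $a+2$. When $b=6$, the other cylinder of direction $(1,2)$ has width $3$. By Lemma~\ref{lem:flow}, a multitwist rotates $\gamma_j$ by half a turn.

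Parametrise $\gamma_j$ by the time $t$ that equals the abscissa minus $\frac{a+1}2$ on $R$. Then $\iota$ acts by $t\mapsto-t$. Two points of $\gamma_0\cap R$ and $\gamma_k\cap R$ above $\TT[2]$ with the same parameter are either equal or exchanged by the vertical twist. For $\frac12\leq t\leq\frac{a-1}2$, the two half-turns therefore give
\[
t\longmapsto t-\frac a2\longmapsto t+1.
\]
Hence the non-Weierstrass points of $\gamma_k$ in a given fibre over $\TT[2]$ lie in one orbit.

If $b=3$, then $\gamma_1$ contains the whole fibres over $(0,\frac12)$ and $(\frac12,0)$. The vertical twist maps the latter to the fibre over $(\frac12,\frac12)$, so we are done.

If $b=6$, it suffices to treat the special point $(\frac12,\frac12)$ and the point $(0,\frac12)$. In each of these fibres, $\gamma_2$ misses three points. Over $(\frac12,\frac12)$ they are alternate points of $V$, and the vertical twist maps them into $\gamma_2$. Over $(0,\frac12)$, consider the points $q_i=(0,i+\frac12)$, for $1\leq i\leq5$. The missing points are $q_1$, $q_5$ and $q_3\in W$. The widths in direction $(1,3)$ are $2$ and the odd number $a+1$. The flow for time $a+1$ is induced by a multitwist, and it maps $q_1,q_5$ to $q_4,q_2\in\gamma_2$.

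There remains type A with $d\leq5$. Only the non-special fibres for $d=5$ contain two pairs. Take a surface with a horizontal $(2,2)$- and $(1,1)$-cylinder, and the non-special point $(0,\frac12)$. The four points of the fibre in the first cylinder are permuted transitively by $\iota$ and the flow for time $1$. The fifth point is in $W$. \qed

\subsection{Order one}
A \emph{unit cylinder} is a cylinder of width one. An integral point has \emph{label} $[j,j']=[j',j]$ if it lies in a unit cylinder at distances $j,j'\geq1$ from the boundary components, and the other cylinder in that direction has height $1$, or, in type B, height $1$ or $2$.

Points with the same label lie in the same orbit. Indeed, the type and the parity of $j+j'$ determine the height of the other cylinder, since height $1$ gives a shear of $\mL(d-j-j',j+j'+1)$. If this height is $1$, all twists are related by shears. If it is $2$, there are at most two classes of twists, and only one is of type B. The label then determines the point up to $\iota$. We therefore use labels to denote orbits.

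\begin{lem}\label{lem:sum}
Let $m,r,c$ be positive integers with $m+rc=d$ and $\gcd(r,m)=1$. Let $(v_0,\mu)$ be a basis of $\ZZ^2$, let $v=rv_0$, and let $\psi\colon\ZZ^2\to\ZZ/m\ZZ$ be surjective. Suppose that $\psi(v)\equiv k$, where $0<k<m$ and $r\mid k$. Cut $\RR^2/\langle v,c\mu\rangle$ and $\RR^2/\ker\psi$ along the segment $[0,v]$, and glue them crosswise to obtain $Y\in\H(2)$.

Then $Y$ has a direction with a unit cylinder and a second cylinder of height $\gcd(k,c)$. If $p\in\ZZ^2$ and $\psi(p)\equiv-j$ with $0<j<m-k$, then the point $p$ of the second torus lies in this unit cylinder, at distances $j$ and $m-k-j$ from its boundary components.
\end{lem}

\begin{proof}
We have $\gcd(\psi(\mu),k,m)=1$, so there is an integer $y\equiv\psi(\mu)$ coprime to $k$. The linear form with $\xi(v_0)=k/r$ and $\xi(\mu)=y$ is primitive and lifts $\psi$. A generator $e$ of its kernel lies in $\ker\psi$. Thus $\xi$ fibres the second torus over $\RR/m\ZZ$ by geodesics of width one, and it maps the slit injectively onto $[0,k]$. The preimage of $(k,m)$ is the required unit cylinder.

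Its complement in $Y$ is the torus $\RR^2/\langle v,c\mu\pm e\rangle$, slit along $e$. This is a single cylinder, whose height generates $\xi(\langle v,c\mu\rangle)=\gcd(k,c)\ZZ$.
\end{proof}

The surface $Y$ is primitive if $\gcd(c,m)=1$, or if $c=2$ and $k$ is odd. It depends on $\psi$ only through $\ker\psi$, which gives the following move.

\begin{lem}\label{lem:scale}
Let $j,j',i,i'$ be positive integers with $(i,i')\equiv\lambda(j,j')\bmod m$ for some $\lambda$ coprime to $m$. Suppose that $k=m-j-j'$ and $k'=m-i-i'$ are positive. Then $[j,j']=[i,i']$ in each of the following cases.
\begin{center}
\begin{tabular}{cclc}
Type & $m$ & Condition on $k,k'$ & $(r,c)$\\\hline
E & $d-1$ & none & $(1,1)$\\
A & $d-2$ & both even & $(2,1)$\\
B & $d-2$ & none & $(1,2)$\\
B & $d-4$ & both even & $(2,2)$\\
B & $d-4$ & neither divisible by $4$ & $(1,4)$
\end{tabular}
\end{center}
\end{lem}

\begin{proof}
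Take $\psi(v_0)=k/r$, $\psi(\mu)=1$ and $p=-j\mu$. Apply Lemma~\ref{lem:sum} to $(\psi,k)$ and to $(\lambda\psi,k')$, with $(r,c)$ as in the table. The surface $Y$ is primitive since $m$ is odd. In the second row it is of type A, because $j+j'$ is odd. In the last three rows it is of type B, because $c\mu/2$ is a regular integral Weierstrass point. The heights $\gcd(k,c)$ and $\gcd(k',c)$ are allowed in the definition of labels, so $p$ has both labels.
\end{proof}

We now prove Proposition~\ref{prop:small} for $x=0$. There is at most one pair if $d\leq6$, or if $d=7$ in type B, so we exclude these cases. Put $M=d-1$, $d-2$ or $d-4$ in types E, A or B, respectively. Then $M\geq5$ is odd. Call a label \emph{reduced} if the sum of its entries is odd and less than $M$. Lemma~\ref{lem:scale} allows every scaling modulo $M$ between reduced labels.

\smallskip\noindent\emph{Step 1: the orbit $g(j)$ of a reduced label depends only on its even entry $j$.}

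In type B, let $[2i,j']$ be reduced with $j'\geq3$. Halving it modulo $M$ gives $[i,(j'+M)/2]$. This is allowed by one of the last two rows of the table, since $k'=k/2$. Halving $[2i,j'-2]$ modulo $M+2$ gives the same label. So $[2i,j']=[2i,j'-2]$.

In types E and A, let $c=2$ and $c=1$, respectively, and write $m=d-c=2w$. For odd $k\in(0,m)$, let $Y_k$ be the surface of Lemma~\ref{lem:sum} with
\[
r=1,\qquad v=(k,1),\qquad\mu=(1,0),\qquad\psi(y_1,y_2)=2y_1-ky_2.
\]
It has the same type as $X$. For even $j\in(0,m)$, the point $p_j=(-j/2,0)$ has label $[j,m-k-j]$ whenever $j<m-k$.

Since $\ker\psi=\langle(w,0),(k,2)\rangle$, the surface $Y_k$ has a horizontal $(w,1)$-cylinder with twist $0$ and a horizontal $(w+c,1)$-cylinder with twist $k$. The point $p_j$ lies on the top of the first cylinder, in a place that does not depend on $k$. The shear $u_{(1,0)}^w$ preserves the first twist and this place, and it changes the second twist by $-c$. So all the pairs $(Y_k,p_j)$ with the same $j$ are $\SL(2,\ZZ)$-equivalent.

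This proves the claim, and it defines $g(j)$ for all labels with odd sum less than $m$. Applying Lemma~\ref{lem:sum} to $-\psi$ on $Y_{m-1}$ also gives $g(j)=g(m-j)$.

\smallskip\noindent\emph{Step 2: $g(j)=g(2)$ for all even $j\in[2,M-3]$.}

We scale modulo $M$ and use descending induction.
\begin{itemize}
\item If $j>M/2$, doubling gives $[j,1]=[2j-M,2]=g(2)$.
\item If $j=(M-1)/2$, multiplying by $-4$ gives $[j,1]=[2,M-4]=g(2)$.
\item If $j\leq(M-5)/2$, doubling gives $[j,M-2-j]=[2j,M-4-2j]$, so $g(j)=g(2j)$.
\item If $j=(M-3)/2>2$, multiplying by $4$ gives $[j,1]=[M-6,4]=g(4)$. Here $M\geq11$, so $g(4)=g(2)$ by the previous item.
\end{itemize}

\smallskip\noindent\emph{Step 3: every non-Weierstrass integral point lies in the orbit $g(2)$.}

On $\mL(a,2)$ and $\mL(a,3)$, all such points lie in the interior of the unit cylinder $R$. In type E, use $\mL(d-2,3)$. The labels have sum $d-3$, so they are reduced. In type A, use $\mL(d-1,2)$. The labels have sum $d-2<m$, so they give orbits $g(j)$ with $j\leq M-3$ or $j=m-2$. We have $g(m-2)=g(2)$ by Step~1.

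In type B, use $\mL(d-2,3)$. The labels are $[j,d-3-j]$ with $j\leq(d-5)/2$, since the middle point is in $W$. Doubling modulo $d-2$ gives a label with sum $d-4$. Let $i$ be its smaller entry. If $i\leq(d-7)/2$, doubling again gives the reduced label $[2i,d-6-2i]$. Otherwise the label is $[\frac{d-5}2,\frac{d-3}2]$, and multiplying it by $-2$ modulo $d-2$ gives $[3,1]$. By the last row of the table, $[3,1]$ equals the reduced label $[\frac{M-3}2,\frac{M-1}2]$. \qed

\section{Classification of orbits and permutation groups}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbits}]
The conditions are clearly necessary. The last two say that $\pi(p)$ and $\pi(q)$ lie in the same $\C$-orbit. By Proposition~\ref{prop:dense}, we may assume that $p$ and $q$ lie in the same fibre. For $n\geq3$ we apply Proposition~\ref{prop:fibre}. For non-Weierstrass points with $n\leq2$ we apply Proposition~\ref{prop:small}. Finally, $G(X)$ contains every permutation of $W$ that preserves the fibres, by \cite[Theorem~1.1 and Section~5.1]{GP1}. For $d\geq5$ this also follows from Proposition~\ref{prop:signs}.
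\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
An affine map satisfies the conditions, with $A$ its derivative and $\widetilde A$ its action on $\widetilde\TT$. Conversely, let $\sigma$, $A$ and $\widetilde A$ satisfy them. Since $A$ lifts, it belongs to $\C$. By Proposition~\ref{prop:dense}, after composing with an element of $\Delta$ we may assume that $A\equiv\mathrm{Id}\bmod2N$. Then $\sigma|_W\in S$, and $\sigma$ acts on every fibre over $\TT[N]\setminus\TT[2]$ with the same sign $\eta$, the sign of $\widetilde A$.

By Proposition~\ref{prop:signs}, some $f\in\Gamma(2N)$ has $\theta(f)=(\sigma|_W,\eta)$. For $d=5$ in type B, the additional condition is exactly the relation needed here. Now $f^{-1}\sigma$ fixes $W$, acts evenly on every fibre over $\TT[N]\setminus\TT[2]$, and commutes with $\iota$. It is determined by its action on one fibre in each pair $F_{\pm x}$. By Proposition~\ref{prop:product}, it is induced by an element of $\Delta$.
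\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:twists}]
For $N\geq3$, the permutation $\sigma$ determines the sign of $\widetilde A$. To see this, it suffices to consider $\sigma=\mathrm{id}$. Then $A\equiv\mathrm{Id}\bmod N$, because $\TT[N]\setminus\TT[2]$ generates $\TT[N]$. Above $\TT[N]$, the lift of sign $+1$ differs from the identity by a homomorphism $\TT[N]\to\ZZ/2\ZZ$. Its kernel has at least $N^2/2>4$ elements, so it is not contained in $\TT[2]$. Hence $\widetilde A$ is the lift of sign $+1$.

Thus $\eps$ is a well-defined character of $G_N(X)$. The previous proof, with $\Delta$ in place of $\Gamma$, shows that the image of $\Delta$ is the subgroup of $G_N(X)$ defined by the relation of Proposition~\ref{prop:signs}, if there is one. Its index is $[J(\Gamma):J(\Delta)]$, which is two in the stated cases and one otherwise.
\end{proof}

\end{document}
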